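# Double Lepton Polarization in $\Lambda_b\to\Lambda\ell^+\ell^-$ Decay as a Nearly Optimal Probe of a Fourth Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a fourth generation can affect $\Lambda_b\to\Lambda\ell^+\ell^-$ decay when the charm-loop amplitudes are arbitrary. We obtain a sharp closed-form limit on the shift of every normalized observable, and show that lepton polarizations attain it. In particular, no CP asymmetry exceeds $(k+\sqrt{1+k^2})\,|\sin\phi|$. Here $\phi$ is the weak phase of $C_{10}$, and $k$, typically $0.1$–$0.2$, is the ratio of the new vector and axial amplitudes. We then prove that one double-lepton polarization captures a guaranteed fraction of the best signal that any measurement can give. This fraction is controlled by single-lepton polarizations. Observables summed over lepton spins admit no such guarantee. Necessary and sufficient numbers of events follow. All results hold for any lepton mass and any $q^2$ bin, resonances included.

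PACS numbers: 12.60.-i, 13.30.-a, 14.20.Mr, 11.30.Er

## 1 Introduction

The number of quark generations is an input of the Standard Model (SM), and quarks heavier than the top would leave traces in the loop-induced transition $b\to s\ell^+\ell^-$. An extra up-type quark $t'$ brings no new operator, but it makes the Wilson coefficients complex. The purely sequential model with four generations (SM4) is now excluded by Higgs data [1]. It remains the simplest example of a pattern shared by vector-like up-type singlets and by left-handed flavour-changing $Z$ couplings [2].

Double-lepton polarizations in $b\to s\ell^+\ell^-$ were studied in [3], and for $\Lambda_b\to\Lambda\ell^+\ell^-$ in [4]. Zolfagharpour and Bashiry [5] evaluated them in the SM4 with two sum-rule form factors and no long-distance effects. They found T-odd asymmetries as large as $0.4$ and proposed them as a discovery tool. The calculation was repeated with the full set of form factors in [6]. The most recent analysis [7] uses lattice form factors [8] and three benchmark models, and finds that hadronic uncertainties prevent a clear separation in $P_{NT}$. All these results are predictions for a chosen hadronic input.

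Several ideas from other channels are relevant. The CP-odd forward–backward asymmetry is proportional to ${\rm Im}\,C_{10}/{\rm Re}\,C_{10}$ times an absorptive part [2], whereas T-odd CP asymmetries need no strong phase [9]. The maximal rate asymmetry near a Breit–Wigner resonance was studied in [10], and LHCb has measured the phases of $C_9$ and $C_{10}$ [11]. Trace distance and quantum Fisher information have been applied to collider spin states in [12, 13].

This leaves two questions. How large can the effect of $t'$ be, whatever the charm loops do? Could some other measurement do much better than double-lepton polarization? We answer the first exactly, and the second up to an explicit factor. To our knowledge neither answer is in the literature.

Section 2 sets up the amplitude, and Section 3 gives the polarizations. Section 4 proves the limits and the near-optimality. Section 5 contains numerical estimates and the required number of events.

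## 2 Strategy

We work at leading order in $\alpha_{\rm em}$ and, as in [5], neglect $\lambda_u$, where $\lambda_q=V_{qb}V_{qs}^*$. Take $\lambda_c$ real. Unitarity gives $\lambda_t=-\lambda_c-\lambda_{t'}$, and after factoring out $-\lambda_c$,

$$C_i=C_i^{\rm SM}+\xi\,\Delta C_i,\qquad \xi=-\lambda_{t'}/\lambda_c,\qquad \Delta C_i=C_i(m_{t'})-C_i(m_t). \tag{1}$$

Both $C_i^{\rm SM}$ and $\Delta C_i$ are real. Up to a constant, the decay amplitude is

$$\mathcal M=V_\mu\,\bar u\gamma^\mu v+A_\mu\,\bar u\gamma^\mu\gamma_5v,\qquad V=V^{\rm SM}+\xi\,\Delta V,\qquad A=C_{10}F. \tag{2}$$

Here $F^\mu=\langle\Lambda|\bar s\gamma^\mu(1-\gamma_5)b|\Lambda_b\rangle$ and

$$V^{\rm SM}=C_9^{\rm SM}F+C_7^{\rm SM}T+h,\qquad \Delta V=\Delta C_9F+\Delta C_7T+\Delta h .$$

The vector $T$ is the dipole matrix element with its photon propagator. The term $h$ contains all non-local SM contributions and is left **completely arbitrary**. The term $\Delta h$ comes from the small shifts of the chromomagnetic and penguin coefficients. Non-local terms reach the leptons through a photon, so they do not enter $A$.

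In the dilepton rest frame let $\mathbf n$ be the $\ell^-$ direction, and put

$$E=\sqrt{q^2}/2,\qquad \rho=m_\ell/E,\qquad \beta=\sqrt{1-\rho^2}.$$

In terms of two-component spinors $\chi_\mp$, the Dirac representation gives

$$\bar u\gamma^0v=0,\qquad \bar u\boldsymbol\gamma v=2E\,\chi_-^\dagger(\boldsymbol\sigma_\perp+\rho\,\boldsymbol\sigma_\parallel)\chi_+,$$

$$\bar u\gamma^0\gamma_5v=2E\rho\,\chi_-^\dagger\chi_+,\qquad \bar u\boldsymbol\gamma\gamma_5v=2iE\beta\,\chi_-^\dagger(\boldsymbol\sigma\times\mathbf n)\chi_+ ,$$

where $\parallel$ and $\perp$ refer to $\mathbf n$. With $t=-A^0$ we get

$$\mathcal M=-2E\,\chi_-^\dagger(g_0+\boldsymbol\sigma\cdot\mathbf g)\chi_+,\qquad g_0=\rho t,\qquad \mathbf g=\mathbf V_\perp+\rho\mathbf V_\parallel+i\beta\,\mathbf n\times\mathbf A. \tag{3}$$

Fix a $q^2$ bin. Regard the amplitudes for all momenta and spins, including that of the $\Lambda_b$, as one vector $\psi$ whose squared norm $\mathcal N$ is the rate in the bin. Any measurement on a decay with outcomes in $[-1,1]$ is then described by an operator $-1\le O\le1$, with mean $\langle O\rangle=\langle\psi|O|\psi\rangle/\mathcal N$. This includes measurements that use the subsequent $\Lambda$ and $\tau$ decays. We call such an $O$ an observable.

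In (3), the part containing $V$ is a spin triplet even in $\mathbf n$. The part containing $A$ is a triplet odd in $\mathbf n$, plus a singlet. The two parts therefore lie in orthogonal subspaces, and $\psi=(\psi_V,\psi_A)$. Integration over $\mathbf n$ gives

$$\|\psi_V\|^2=\int\tfrac43\big(1+\tfrac12\rho^2\big)|\mathbf V|^2,\qquad \|\psi_A\|^2=\int\big(\tfrac43\beta^2|\mathbf A|^2+2\rho^2|t|^2\big), \tag{4}$$

where $\int$ is the sum over baryon spins and the $q^2$ integral with its phase-space weight.

Let $\Delta\psi_V$ and $\Delta\psi_A$ be the vectors built from $\Delta V$ and $\Delta C_{10}F$. Define

$$k=\frac{\|\Delta\psi_V\|}{\|\Delta\psi_A\|},\qquad K=k+\sqrt{1+k^2}. \tag{5}$$

The number $k$ depends on neither $\xi$ nor $h$. It is the only way in which hadronic physics will enter our upper limits. If $\Delta C_7$ and $\Delta h$ are neglected, then (4) gives, for all form factors,

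$$k\le\left|\frac{\Delta C_9}{\Delta C_{10}}\right|\,\max_{\rm bin}\frac{\sqrt{1+\rho^2/2}}{\beta}. \tag{6}$$

Normalized $\Lambda_b$ distributions alone cannot establish the SM4 when $h$ is free. One can multiply (2) by $C_{10}^{\rm SM}/C_{10}$ and absorb the change of $V$ into $h$. We therefore also use $\bar\Lambda_b$ decay, measuring there the CP image of each observable. Its amplitude $\bar\psi$ is $\psi$ with $\xi\to\xi^*$. For any $O$ we define the CP asymmetry

$$\mathcal A_O=\frac{\langle\psi|O|\psi\rangle-\langle\bar\psi|O|\bar\psi\rangle}{\mathcal N+\bar{\mathcal N}}. \tag{7}$$

It vanishes in every CP-conserving theory. Finally, write

$$C_{10}=\pm|C_{10}|e^{i\phi},\quad|\phi|\le\frac\pi2,\qquad \eta=\frac{\|\psi_V-\bar\psi_V\|}{2\|\psi_A\|}=k|\sin\phi|. \tag{8}$$

The last equality uses ${\rm Im}\,C_{10}=\Delta C_{10}\,{\rm Im}\,\xi$.

## 3 Double-lepton polarization asymmetries

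The formulas of this section are known in other notation [4, 7]. We derive them in the form needed below.

For rest-frame spin directions $\mathbf s^\mp$, the projectors are $\chi_\mp\chi_\mp^\dagger=(1\pm\boldsymbol\sigma\cdot\mathbf s^\mp)/2$. Taking the trace in (3) gives

$$|\mathcal M|^2\propto I+\mathbf B^-\!\cdot\mathbf s^-+\mathbf B^+\!\cdot\mathbf s^++G_{ij}s^-_is^+_j,$$

with

$$\begin{aligned}
I&=|g_0|^2+|\mathbf g|^2,\qquad \mathbf B^\mp=i\,\mathbf g\times\mathbf g^*\pm2\,{\rm Re}(g_0^*\mathbf g),\\
G_{ij}&=(|\mathbf g|^2-|g_0|^2)\delta_{ij}-2\,{\rm Re}(g_ig_j^*)+2\epsilon_{ijl}\,{\rm Im}(g_0g_l^*).
\end{aligned} \tag{9}$$

Let $\hat{\mathbf z}$ point along the $\Lambda$ momentum, with $c=\hat{\mathbf z}\cdot\mathbf n=\cos\theta$ and $s=\sin\theta$. Choose $\mathbf e_3=\mathbf n$, $\mathbf e_2=\hat{\mathbf z}\times\mathbf n/s$ and $\mathbf e_1=\mathbf e_2\times\mathbf e_3$. The $(T,N,L)$ axes of [5] are $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ for $\ell^-$ and $(\mathbf e_1,-\mathbf e_2,-\mathbf e_3)$ for $\ell^+$.

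Angular momentum conservation along $\hat{\mathbf z}$ leaves four baryon spin configurations. In two of them $\mathbf V$ and $\mathbf A$ lie along $(\hat{\mathbf x}+i\lambda\hat{\mathbf y})/\sqrt2$, with $\lambda=\pm1$. In the other two they lie along $\hat{\mathbf z}$. Equation (3) gives, respectively,

$$\begin{aligned}
\sqrt2\,\mathbf g&=\big(cV_\lambda+\lambda\beta A_\lambda,\ i(\lambda V_\lambda+c\beta A_\lambda),\ \rho sV_\lambda\big),& g_0&=0,\\
\mathbf g&=\big(-sV_0,\ -i\beta sA_0,\ \rho cV_0\big),& g_0&=\rho t.
\end{aligned} \tag{10}$$

From now on the subscript $0$ denotes the longitudinal component, and a product with the subscript $T$ is summed over $\lambda=\pm1$. Inserting (10) in (9) and integrating over $c$, we find for an unpolarized $\Lambda_b$

$$\begin{aligned}
\mathcal NP_{LL}&=-\int\Big[\tfrac43(1-\tfrac12\rho^2)|\mathbf V|^2+\tfrac43\beta^2|\mathbf A|^2-2\rho^2|t|^2\Big],\\
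\mathcal NP_{TT,NN}&=\int\Big[\tfrac43\beta^2\big(|A_0|^2-\tfrac12|A_T|^2\big)-\tfrac43\big(|V_0|^2-\tfrac12|V_T|^2\big)\pm\rho^2\big(\tfrac23|\mathbf V|^2-2|t|^2\big)\Big],\\
\mathcal NP_{TL,LT}&=\int\pi\rho\beta\,{\rm Re}\Big[A_0t^*\pm\tfrac12(V_+A_+^*-V_-A_-^*)\Big],\\
\mathcal NP_{NT}&=-\mathcal NP_{TN}={\rm Im}\,Z_1,\qquad \mathcal NP_{NL}=-\mathcal NP_{LN}={\rm Im}\,Z_2,
\end{aligned} \tag{11}$$

where

$$Z_1=-\int\tfrac83\beta\big(V_0A_0^*-\tfrac12V_TA_T^*\big),\qquad Z_2=-\int\pi\rho\,V_0t^*. \tag{12}$$

The real parts of $Z_{1,2}$ are single-lepton polarizations, as noted for $Z_2$ in [7]. Indeed, the part of $B_3^-$ even in $c$ is $2\beta\,{\rm Re}[V_TA_T^*+s^2(V_0A_0^*-\frac12V_TA_T^*)]$, and $B_1^--B_1^+=-4\rho s\,{\rm Re}(V_0t^*)$. Hence

$$\frac{{\rm Re}\,Z_1}{\mathcal N}=\tfrac52\big\langle(3c^2-1)\,\sigma_L^-\big\rangle,\qquad \frac{{\rm Re}\,Z_2}{\mathcal N}=\tfrac12(P_T^--P_T^+). \tag{13}$$

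The two-component quantity $\mathbf Z(V,A)=(Z_1,Z_2)$ is linear in $V$ and antilinear in $A$. At each $q^2$, the squared moduli of the integrands in (12) are at most $\frac{64}9\beta^2|\mathbf V|^2|\mathbf A|^2$ and $\pi^2\rho^2|\mathbf V|^2|t|^2$. Since $\pi^2<32/3$, comparison with (4) and the Cauchy–Schwarz inequality give

$$|\mathbf Z(V,A)|\le2\,\|\psi_V\|\,\|\psi_A\|. \tag{14}$$

## 4 Sensitivity to the fourth generation

### The largest possible effect

**Result 1.** Let $\psi=(\psi_V,\psi_A)$ and $\psi'=(\psi_V+d,\ \zeta\psi_A)$, where $\|d\|\le b\|\psi_A\|$. Put

$$\Sigma=1+|\zeta|,\qquad \delta=|1-\zeta|,\qquad R=\sqrt{\Sigma^2-\delta^2}.$$

For $b<R$, define $\Theta\in[0,\pi/2)$ by

$$\sin\Theta=\frac{\Sigma\sqrt{\delta^2+b^2}+bR}{\Sigma^2+b^2}. \tag{15}$$

Then for every $\psi_V$ and every observable,

$$|\langle O\rangle'-\langle O\rangle|\le2\sin\Theta. \tag{16}$$

The limit is sharp. For massless leptons and suitable hadronic input, a combination of $P_L^-$, $P_{TT}$ and $P_{NT}$ attains it.

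The underlying problem is to find the largest angle through which an operator turns a vector. For $2\times2$ matrices it belongs to the theory of the normalized numerical range [14]. We give a direct proof.

*Proof.* Write $\zeta=\kappa^2e^{2i\gamma}$ with $\kappa>0$ and $|\gamma|\le\pi/2$. Then $\Sigma=1+\kappa^2$ and $R=2\kappa\cos\gamma$. Abbreviate $S=\sin\Theta$ and $C=\cos\Theta$.

Equation (15) is the larger root of $(R-bS)^2=\Sigma^2(1-S^2)$. For $b<R$ this root lies in $[0,1)$, and $R-bS>0$. Thus

$$2\kappa\cos\gamma-C(1+\kappa^2)=bS. \tag{17}$$

Put $\omega=\kappa e^{-i\gamma}-C$. By (17), $|\omega|^2=\kappa^2S^2-CbS$. Now consider

$$W=2\kappa\,{\rm Re}\big(e^{-i\gamma}\langle\psi|\psi'\rangle\big)-C\big(\kappa^2\|\psi\|^2+\|\psi'\|^2\big). \tag{18}$$

Expanding and using (17),

$$W=bS\|\psi_V\|^2+2\,{\rm Re}\big(\omega\langle\psi_V|d\rangle\big)-C\|d\|^2+\kappa^2bS\|\psi_A\|^2 .$$

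If $b=0$, then $d=0$ and $W=0$. If $b>0$, completing the square gives

$$bS\,W=\|bS\,\psi_V+\omega d\|^2+\kappa^2S^2\big(b^2\|\psi_A\|^2-\|d\|^2\big)\ge0. \tag{19}$$

Since $\kappa^2\|\psi\|^2+\|\psi'\|^2\ge2\kappa\|\psi\|\|\psi'\|$, we conclude that

$$|\langle\psi|\psi'\rangle|\ge\cos\Theta\,\|\psi\|\,\|\psi'\|. \tag{20}$$

The difference of the projectors on two unit vectors at angle $\vartheta$ has trace norm $2\sin\vartheta$. This proves (16).

For sharpness we may assume $S>0$. Take $\|\psi_A\|=1$, $d=b\,e$ with $e$ a unit vector, and $\psi_V=-\omega e/S$. Then $\psi_V+d=\kappa(e^{i\gamma}-C\kappa)e/S$. With $L=1+\kappa^2-2C\kappa\cos\gamma$, direct multiplication gives

$$\|\psi\|^2=\frac L{S^2},\qquad\|\psi'\|^2=\frac{\kappa^2L}{S^2},\qquad\langle\psi|\psi'\rangle=\frac{C\kappa e^{i\gamma}L}{S^2}.$$

So (20) is an equality.

This situation is realized by a single longitudinal amplitude, with $h$ chosen to give the required $V_0$. For $\rho=0$, equations (9) and (10) then give

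$$(P_L^-,P_{TT},P_{NT})=\frac{\big(2\,{\rm Re}\,V_0A_0^*,\ |A_0|^2-|V_0|^2,\ -2\,{\rm Im}\,V_0A_0^*\big)}{|V_0|^2+|A_0|^2}.$$

This is the Bloch vector of $(V_0,A_0)$, so it moves by exactly $2\sin\Theta$. The operators $\sigma_L^-$, $\sigma_T^-\sigma_T^+$ and $\sigma_N^-\sigma_T^+$ anticommute and square to one. Their unit combination along the displacement is therefore an observable, and it attains (16). ∎

To compare the SM4 with the SM, set $\zeta=C_{10}/C_{10}^{\rm SM}$. By (1) and (5), $b=k\delta$. Equation (15) gives $\sin\Theta\le K\delta/\Sigma$, and so

$$\big|\langle O\rangle_{\rm SM4}-\langle O\rangle_{\rm SM}\big|\le2K\,\frac{|C_{10}-C_{10}^{\rm SM}|}{|C_{10}|+|C_{10}^{\rm SM}|}. \tag{21}$$

If $b\ge R$, the right side is at least $2$ and the inequality is trivial. No resonance or strong phase can amplify the effect of $t'$ beyond (21).

### CP asymmetries

From now on assume $\eta<\cos\phi$. Let $\mathcal A_{\max}$ be the largest $|\mathcal A_O|$ over all observables, for the actual hadronic input.

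**Result 2.** For every hadronic input,

$$\mathcal A_{\max}\le\sin\Theta_{CP}\equiv\frac{\eta\cos\phi+\sqrt{\eta^2+\sin^2\phi}}{1+\eta^2}\le K|\sin\phi|. \tag{22}$$

In a narrow bin and for suitable input, the CP asymmetry of $P_{NT}$ alone has magnitude $\sin\Theta_{CP}/\sqrt{1+\rho^2/2}$. This is the full limit for massless leptons, and more than $81\%$ of it for any mass. In contrast, the CP asymmetries of the rate, $P_{LL}$, $P_{NN}$ and $P_{TT}$ never exceed $\eta/\sqrt{1+\eta^2}$.

*Proof.* Take $\psi'=\bar\psi$ in Result 1. Then $\kappa=1$, $\gamma=-\phi$ and $b=2\eta$, and (15) becomes $\sin\Theta_{CP}$. The inequality $W\ge0$ reads

$$2\,{\rm Re}\big(e^{i\phi}\langle\psi|\bar\psi\rangle\big)\ge\cos\Theta_{CP}\,(\mathcal N+\bar{\mathcal N}). \tag{23}$$

The operator $|\psi\rangle\langle\psi|-|\bar\psi\rangle\langle\bar\psi|$ has trace norm $[(\mathcal N+\bar{\mathcal N})^2-4|\langle\psi|\bar\psi\rangle|^2]^{1/2}$. Together with (23), this proves (22).

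For the second statement take one longitudinal amplitude, with

$$t=0,\qquad\beta A_0=e^{i\phi},\qquad\sqrt{1+\rho^2/2}\;V_0=x+i\eta',$$

where $\eta'=\pm\eta$ and the real number $x$ is set by $h$. The CP-conjugate amplitudes are the complex conjugates. By (11), $\mathcal A_{NT}=y/\sqrt{1+\rho^2/2}$, where

$$y=\frac{2(x\sin\phi-\eta'\cos\phi)}{1+\eta^2+x^2}.$$

A real $x$ giving the value $y$ exists when $(1+\eta^2)y^2+2\eta'y\cos\phi\le\sin^2\phi$. The largest such $|y|$ is $\sin\Theta_{CP}$.

For the last statement write $V=U+D$ and $\bar V=U-D$, so that $\|\psi_D\|=\eta\|\psi_A\|$. By (4) and (11), the four quantities contain no $V$–$A$ interference, and their axial parts cancel in (7). The numerator of (7) is therefore at most $4\|\psi_U\|\|\psi_D\|$. The denominator is

$$2\|\psi_U\|^2+2(1+\eta^2)\|\psi_A\|^2\ge4\sqrt{1+\eta^2}\,\|\psi_U\|\|\psi_A\|. \qquad ∎$$

### Near-optimality of double-lepton polarization

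Result 2 shows that $P_{NT}$ is optimal for the most favourable hadronic input. We now give a guarantee for every input. Define the CP-even quantities

$$\mathbf Q=\frac{{\rm Re}(\mathbf Z+\bar{\mathbf Z})}{\mathcal N+\bar{\mathcal N}},\qquad f=\frac{2\|\psi_A\|^2}{\mathcal N+\bar{\mathcal N}}. \tag{24}$$

By (13), $\mathbf Q$ is measured by single-lepton polarizations. The number $f$ is the axial fraction of the rate. Equation (14) gives $|\mathbf Q|\le2\sqrt{f(1-f)}$, so $2f\le1+\sqrt{1-|\mathbf Q|^2}$ even if $f$ is not otherwise known.

With $\mathbf a=\mathbf Q/|\mathbf Q|$, consider the observable

$$O_*=\sigma_N^-\,(a_1\sigma_T^++a_2\sigma_L^+). \tag{25}$$

It requires one spin component of each lepton and no information on the baryon spins. Its mean is $a_1P_{NT}+a_2P_{NL}$.

**Result 3.** For all form factors and charm loops,

$$(|\mathbf Q|-2kf)\,|\sin\phi|\ \le\ |\mathcal A_{O_*}|\ \le\ \mathcal A_{\max}\ \le\ K|\sin\phi|. \tag{26}$$

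Consequently, when $|\mathbf Q|>2kf$, the observable $O_*$ captures at least the fraction

$$\mathcal E=\frac{|\mathbf Q|-2kf}{K} \tag{27}$$

of the largest CP asymmetry of any observable. No positive fraction can be guaranteed for observables summed over lepton spins.

*Proof.* Write $A=e^{i\phi}\hat A$ and $\bar A=e^{-i\phi}\hat A$. Then

$$\mathbf Z=e^{-i\phi}\,\mathbf Z(U+D,\hat A),\qquad\bar{\mathbf Z}=e^{i\phi}\,\mathbf Z(U-D,\hat A).$$

The unknown amplitude $U$, which contains $h$, cancels in

$$e^{i\phi}\mathbf Z-e^{-i\phi}\bar{\mathbf Z}=2\,\mathbf Z(D,\hat A).$$

Take the imaginary part, project on $\mathbf a$, and divide by $\mathcal N+\bar{\mathcal N}$. Using (11) and (14),

$$\big|\mathcal A_{O_*}\cos\phi+|\mathbf Q|\sin\phi\big|\le\frac{4\|\psi_D\|\|\psi_A\|}{\mathcal N+\bar{\mathcal N}}=2kf|\sin\phi|.$$

This gives the first inequality in (26). The last one is (22).

For the final statement, take $V=zF$ with $z=z_0+\xi\Delta C_9$ and $z_0$ real. Let $F$ and $F'$ refer to any two baryon spin configurations. The product of their amplitudes, summed over lepton spins, is proportional to $g_0g_0'^*+\mathbf g\cdot\mathbf g'^*$. By (3), it consists of terms proportional to $|z|^2$ and $|C_{10}|^2$, and of the interference term

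$$2i\beta\,{\rm Re}(zC_{10}^*)\;\mathbf F'^*\cdot(\mathbf n\times\mathbf F).$$

All three are unchanged by $\xi\to\xi^*$. Every spin-summed CP asymmetry thus vanishes, even if both baryon spins are measured. The vector $\mathbf Q$ is proportional to ${\rm Re}(zC_{10}^*)$ and can still be of order one. ∎

The proofs use only the form (2). They hold for any model without right-handed, scalar or tensor operators, with $k$ read as $\eta/|\sin\phi|$ in the CP results. A $\lambda_u$ term can be included in $\eta$ in the same way.

## 5 Numerical analysis

The numbers in this section are hand evaluations of the formulas above. They play no part in the proofs.

In terms of the one-loop functions $Y_0$ and $Z_0$ [15], and neglecting the small gluon-penguin term,

$$\Delta C_{10}=-\frac{\Delta Y_0}{\sin^2\theta_W},\qquad\left|\frac{\Delta C_9}{\Delta C_{10}}\right|=1-4\sin^2\theta_W\frac{\Delta Z_0}{\Delta Y_0}.$$

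For $m_t=165$ GeV, $M_W=80.4$ GeV and $\sin^2\theta_W=0.23$, this ratio is as follows.

| $m_{t'}$ (GeV) | 300 | 600 | $\to\infty$ |
|---|---|---|---|
| $\lvert\Delta C_9/\Delta C_{10}\rvert$ | 0.15 | 0.11 | 0.08 |

For muons with $q^2\ge1$ GeV$^2$, the kinematic factor in (6) is below $1.04$. For $\tau$ leptons (6) is weak near threshold, and one should keep the $|t|^2$ term in (4). We draw the following conclusions.

- **Present data limit every observable.** LHCb finds $|C_{10}|=4.04\pm0.18\pm0.15$ and a phase $0.043\pm0.035\pm0.010$, within its own hadronic model [11]. At two standard deviations, allowing for its phase offset of $0.019$, this gives $3.57\le|C_{10}|\le4.51$ and $|\phi|<0.14$. Take $|C_{10}^{\rm SM}|=4.2$, lepton universality and $k\le1/4$. Then no observable of $\Lambda_b\to\Lambda\ell^+\ell^-$ moves by more than $0.28$, and no CP asymmetry exceeds $0.18$. Under these conditions no charm loop can restore the effects of size $0.4$ found in [5].

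- **The muon channel is close to optimal at large recoil.** For $\rho=0$ and $\mathbf V=-\mathbf A$ one has $f=1/2$ and $|\mathbf Q|=|3F_L-1|/2$, where $F_L$ is the longitudinal fraction. For $F_L=0.8$ and $k=0.11$ this gives $\mathcal E\simeq0.53$. The guarantee is lost near zero recoil, where $F_L\to1/3$.

- **In the $\tau$ channel the signal lies mainly in $P_{NL}$.** As an illustration take $q^2=16$ GeV$^2$, $\mathbf V=-\mathbf A$, $|A_0|^2=0.4|\mathbf A|^2$, $t=\pm A_0$ and $|\Delta C_9/\Delta C_{10}|=0.11$. Then $|Q_1|\simeq0.04$, $|Q_2|\simeq0.40$, $f\simeq0.33$ and $k\simeq0.16$, so that $\mathcal E\simeq0.26$.

- **Any observed asymmetry bounds the mixing from below.** By (1) and (22), a CP asymmetry $\mathcal A$ in any observable requires $|{\rm Im}\,\lambda_{t'}|\ge\lambda_c|C_{10}\mathcal A|/(K|\Delta C_{10}|)$.

We turn to the number of events. Suppose $\Lambda_b$ and $\bar\Lambda_b$ are produced equally, and that $N$ decays fall in the bin. We wish to distinguish the SM4 from the SM with unknown $h$, with both error probabilities at most $p<1/2$.

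**Result 4.** Any test based on these $N$ decays requires

$$N\ge\frac{\ln[1/(4p(1-p))]}{-2\ln\cos(\Theta_{CP}/2)}. \tag{28}$$

If $|\mathbf Q|>2kf$, an ideal measurement of $O_*$ succeeds as soon as

$$N\ge\frac{8\ln(1/p)}{(|\mathbf Q|-2kf)^2\sin^2\phi}. \tag{29}$$

*Proof.* Put $\psi_0=\psi+e^{i\phi}\bar\psi$. Its axial part is a non-zero multiple of the SM one. Up to a constant, $\psi_0$ is therefore an SM amplitude for some $h$.

The relative phase of $\Lambda_b$ and $\bar\Lambda_b$ is unobservable. One decay can thus be described by $\psi\oplus e^{i\phi}\bar\psi$ in the SM4, and by $\psi_0\oplus\psi_0$ in this version of the SM. By (23), their normalized overlap is

$$\frac{\|\psi_0\|}{\sqrt{2(\mathcal N+\bar{\mathcal N})}}\ge\sqrt{\frac{1+\cos\Theta_{CP}}2}=\cos\frac{\Theta_{CP}}2 .$$

For $N$ decays the overlap is raised to the power $N$.

We now use the standard argument of quantum hypothesis testing [16]. Let a test have error probabilities $p_1,p_2\le p$. Applying the Cauchy–Schwarz inequality to its two outcomes bounds the overlap by

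$$\sqrt{p_1(1-p_2)}+\sqrt{p_2(1-p_1)}\le2\sqrt{p(1-p)}.$$

This gives (28).

For (29), record the outcome $\pm1$ of $O_*$ in each decay, reversing its sign for $\bar\Lambda_b$. The mean is $\mathcal A_{O_*}$ in the SM4 and zero in the SM, for every $h$. Place the threshold at half the lower limit in (26), with the sign of $\mathcal A_{O_*}$. Hoeffding's inequality [17] states that an average of $N$ independent variables in $[-1,1]$ deviates from its mean by $x$ in a given direction with probability at most $e^{-Nx^2/2}$. This proves (29). ∎

For $p=1.35\times10^{-3}$, corresponding to $3\sigma$, and small $\phi$, the two numbers are approximately $21/\Theta_{CP}^2$ and $53/[(|\mathbf Q|-2kf)\phi]^2$. Their ratio is at most about $2.5/\mathcal E^2$. With the limits quoted above, even a perfect experiment needs more than $600$ decays.

Real polarimetry costs more. If both $\tau$ leptons decay to $\pi\nu$, the unbiased estimator of $O_*$ is nine times a product of two pion direction cosines. Its second moment is $9$ rather than $1$, and this channel has a branching fraction of about $1.2\%$. For $|\mathcal A_{O_*}|=0.03$, a $3\sigma$ signal then needs about $10^5$ reconstructed two-pion events. This is far beyond present samples, and muon polarization is not measured at existing collider detectors.

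In summary, the sensitivity to a fourth generation that was found numerically in [5] has an exact form that needs no model of the charm loops. Equations (15) and (22) give the largest effect that any observable can show, and lepton polarizations attain it for massless leptons. Equation (26) shows that one double-lepton polarization stays within the factor $\mathcal E$ of the best possible CP measurement, for every hadronic input with $|\mathbf Q|>2kf$.
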